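\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\suppo}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Central points and incidences for shallow halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for point sets of polynomial precision in $\mathbb R^d$ two basic problems on small halfspaces are governed by the exponent $\sqrt{2d}+O(1)$, and not by the exponent $\lfloor d/2\rfloor$ of the upper bound theorem. The first problem is to find a large complete bipartite subgraph in a point--halfspace incidence graph. The second is to pierce all heavy convex sets that fill a fixed fraction of a halfspace. Our exponents are exact in infinitely many dimensions and are within $1$ of the truth in all dimensions.
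\end{abstract}

\subjclass[2020]{52A35, 52C10, 52C45}
\keywords{Central point theorem, weak $\varepsilon$-nets, incidences, shallow cuttings}

\maketitle

\section{Introduction}

We begin with the classical results that this paper refines or uses. The starting point is the theorem of Rado~\cite{rado1946}.

\begin{thm*}[The central point theorem]
Every finite multiset $X\subset\mathbb R^d$ has a central point, that is, a point $z$ such that each halfspace containing $z$ contains at least $|X|/(d+1)$ points of $X$.
\end{thm*}

Karasev~\cite{kar2008} found counterparts of this theorem for measures on the space of hyperplanes. We also work with such measures, but our hyperplanes cut off only a small part of $X$.

A central point lies in every convex set containing more than $\frac d{d+1}|X|$ points of $X$. Smaller convex sets require several points~\cite{abfk1992}.

\begin{thm*}[The weak $\varepsilon$-net theorem]
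For every finite $X\subset\mathbb R^d$ there is a set of $O(\varepsilon^{-d-1})$ points meeting every convex set $K$ with $|K\cap X|\ge\varepsilon|X|$.
\end{thm*}

The right exponent here is a well-known open problem. Rubin~\cite{rubin2026} lowered it to $d-1/2$ for $d\ge4$. The lower bound was for a long time only slightly superlinear in $1/\varepsilon$~\cite{bmn2011}, until Bhore, Browne and Zheng~\cite{bbz2026} showed that the exponent is at least $\sqrt{d/2}+O(1)$.

For small halfspaces the standard tool is the following result of Matou\v sek~\cite{mat1992r}, which we give in dual form.

\begin{thm*}[The shallow cutting theorem]
For every finite $X\subset\mathbb R^d$, $d\ge 2$, there are $O(\varepsilon^{-\lfloor d/2\rfloor})$ subsets of size $O(\varepsilon|X|)$ such that every set $H\cap X$ of size at most $\varepsilon|X|$, with $H$ a halfspace, lies in one of them.
\end{thm*}

Cyclic polytopes show that $\lfloor d/2\rfloor$ cannot be improved in this statement, and the same exponent is inherited by its applications. An example is the bound of Chan and Har-Peled~\cite{chp2023} on the number of point--halfspace incidences. The known lower bounds in such applications come from squaring the equation of a hyperplane, as in Erickson's work~\cite{eri2000}, and have exponents of order $\sqrt d$ only. We close this gap for point sets of polynomial precision.

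Let us say that a hyperplane \emph{splits} a set if the set has points strictly on both sides of it. We shall need another theorem of Matou\v sek~\cite{mat1992p}.

\begin{thm*}[The partition theorem]
A set of $n$ points in $\mathbb R^k$ can be partitioned, for any integer $2\le s<n$, into classes of sizes between $s$ and $2s$ so that every hyperplane splits at most $C_k(n/s)^{1-1/k}$ classes.
\end{thm*}

The contents of the other sections are as follows.

\begin{itemize}
\item
In Section~\ref{results} we formulate the theorems.
\item
Sections~\ref{measures} and \ref{subspaces} collect lemmas on measures and on random linear subspaces.
\item
Sections~\ref{large} and \ref{small} prove the main theorem for measures, in the cases of large and small codimension.
\item
In Section~\ref{finite} we deduce the theorems for finite sets.
\item
Section~\ref{example} shows that the exponents are sharp.
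\item
In Section~\ref{conjectures} we state the questions that remain open.
\end{itemize}

\section{Main results}
\label{results}

Throughout the paper $k=k(d)$ is the least positive integer such that
$$
d\le\binom{k+2}{2}.
$$
Thus $k=\sqrt{2d}+O(1)$, and $k<\lfloor d/2\rfloor$ for $d=6$ and for all $d\ge8$.

\begin{defn}
A finite set $X\subset\mathbb R^d$ has \emph{precision} $M\ge3$ if every nondegenerate simplex of positive dimension with vertices in $X$ has volume, in its own dimension, between $1/M$ and $M$.
\end{defn}

For example, any set of integer points in $[-L,L]^d$, $L\ge2$, has precision $L^{O(1)}$. Nothing will be assumed about the coefficients of the halfspaces. A pair $(x,H)$ with $x\in H$ is called an \emph{incidence}.

\begin{thm}
\label{biclique}
For every $d$ and $\delta>0$ there is $c>0$ with the following property. Suppose $X\subset\mathbb R^d$ has precision $M$, and $\mathcal F$ is a finite family of halfspaces having at least $\varepsilon|X||\mathcal F|$ incidences with $X$. Then there are $A\subseteq X$ and $\mathcal B\subseteq\mathcal F$ such that every halfspace of $\mathcal B$ contains $A$ and
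$$
|A|\,|\mathcal B|\ge c\,M^{-\delta}\varepsilon^{k+1}|X|\,|\mathcal F|.
$$
\end{thm}

Shallow cuttings give the exponent $\lfloor d/2\rfloor+1$ here. The next theorem concerns weak nets.

\begin{defn}
A convex set $K$ is \emph{$\lambda$-shallow} for $X$ if some halfspace $H\supseteq K$ satisfies $|K\cap X|\ge\lambda|H\cap X|$.
\end{defn}

\begin{thm}
\label{nets}
For every $d$ and $\delta,\lambda>0$ there is $C$ with the following property. If $X\subset\mathbb R^d$ has precision $M$, then some set of at most
$$
C M^{\delta}\varepsilon^{-k}
$$
points meets every $\lambda$-shallow convex set $K$ with $|K\cap X|\ge\varepsilon|X|$.
\end{thm}

Here shallow cuttings give the exponent $\lfloor d/2\rfloor$. Both of our exponents are attained.

\begin{thm}
\label{sharp}
Let $q\ge1$ and $d\ge\binom{q+2}2-1$. For every small $\varepsilon>0$ there are a set $X\subset\mathbb R^d$ of precision $\varepsilon^{-O(1)}$ and a family $\mathcal F$ of halfspaces, each containing at least $\varepsilon|X|$ points of $X$, such that:

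1) if every halfspace of $\mathcal B\subseteq\mathcal F$ contains $A\subseteq X$, then $|A||\mathcal B|=O(\varepsilon^{q+1})|X||\mathcal F|$;

2) $\Omega(\varepsilon^{-q})$ points are needed to meet all $\frac16$-shallow convex sets containing at least $\varepsilon|X|$ points of $X$.
\end{thm}

We may always take $q=k-1$ if $k\ge2$. We may take $q=k$ when $d=\binom{k+2}2-1$ or $d=\binom{k+2}2$. So the exponents in Theorems~\ref{biclique} and \ref{nets} are exact for $d=5,6,9,10,14,15,\ldots$

\begin{cor}
\label{zar}
Consider $n$ points of precision $n^{O(1)}$ and $n$ halfspaces in $\mathbb R^d$, such that no $s$ of the points lie in $s$ of the halfspaces. For fixed $s$ the number of incidences is at most $n^{2-1/(k+1)+o(1)}$.
\end{cor}

The bound of~\cite{chp2023}, valid without any precision hypothesis, is $n^{2-2/(\lfloor d/2\rfloor+1)}$. The lattice configurations of points and hyperplanes from~\cite{bk2003,bcv2019} give $n^{2-O(1/\sqrt d)}$ incidences after squaring, for large $s$. Hence at polynomial precision the true saving in the exponent has order $1/\sqrt d$.

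These results follow from a theorem on measures, in which precision plays no role. Let $V$ be a Euclidean space and $V^*$ its dual.

\begin{defn}
Let $\pi$ be a compactly supported probability measure on the pairs $(x,t)\in(V\setminus0)\times(V^*\setminus0)$, with marginals $\mu$ and $\tau$. We call $\pi$ a \emph{supporting measure} if

(S1) $t(x)=0$ for $\pi$-almost all $(x,t)$;

(S2) $t(x)\ge0$ for all $x\in\suppo\mu$ and $t\in\suppo\tau$;

(S3) $\mu$ vanishes on every proper linear subspace.
\end{defn}

In other words, $\pi$ describes a random boundary point of a convex cone together with a supporting hyperplane at this point.

\begin{defn}
The measure $\pi$ is \emph{$\sigma$-compressible} if there is $p>0$ such that for every $\eta>0$ one can find finitely many pairwise disjoint measurable rectangles $A_i\times B_i$ with
$$
\sum_i\pi(A_i\times B_i)\ge p,\qquad \sum_i\bigl(\mu(A_i)\tau(B_i)\bigr)^\sigma<\eta .
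$$
\end{defn}

\begin{thm}
\label{main}
If $\dim V\le d+1$, then every supporting measure is $\sigma$-compressible for every $\sigma$ with $\frac k{k+1}<\sigma<1$.
\end{thm}

Let us outline the proof. The points coupled with a given $t$ span a subspace of some codimension $c$. If $c\ge k+2$, then by linear algebra $k$ hyperplanes through a point determine a nonconstant function of the point, and we conclude by double counting in the manner of K\H ov\'ari, S\'os and Tur\'an~\cite{kst1954}. If $c\le k+1$, then (S2) shows that the hyperplanes through two different points are usually separated in an auxiliary $k$-dimensional space. There we apply the partition theorem and the central point theorem. The combination of these two theorems is borrowed from Matou\v sek and Wagner~\cite{mw2004}.

Two limitations should be noted. We do not know how to remove the factor $M^\delta$, and the constants are obtained by compactness, so they are not explicit. Also, Theorem~\ref{nets} does not cover convex sets that are not shallow.

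\section{Some lemmas on measures}
\label{measures}

Denote by $\nu_t$ the conditional distribution of $x$ given $t$, and by $\tau_x$ that of $t$ given $x$. Measurable choices are made by the Jankov--von Neumann theorem~\cite[18.1]{kec1995}: a Borel relation with nonempty sections admits a universally measurable selection.

\begin{lem}
\label{change}
If $\pi$ is $\sigma$-compressible, then the condition of the definition also holds, with another $p$, when $\mu$ and $\tau$ in the second sum are replaced by arbitrary probability measures $\mu_0$ and $\tau_0$.
\end{lem}

\begin{proof}
By the Lebesgue decomposition there are a constant $C$ and a set $X_0$ with $\mu(X_0)>1-p/4$ on which $\mu_0\le C\mu$. Choose $T_0$ in the same way for $\tau$. Now intersect all the rectangles with $X_0\times T_0$.
\end{proof}

Conditioning a supporting measure on a set of positive measure gives a supporting measure again. By Lemma~\ref{change}, it is enough to prove Theorem~\ref{main} after such a conditioning. Note also that $\tau$ has no atoms, by (S1) and (S3).

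\begin{lem}
\label{spans}
After a conditioning we may assume that there are an integer $c\ge1$ and subspaces $L_t\subseteq\ker t$ of codimension $c$ in $V$, depending measurably on $t$, such that $\nu_t(L_t)=1$ and $\nu_t$ vanishes on all proper subspaces of $L_t$.
\end{lem}

\begin{proof}
Let $\ell$ be the least integer such that, for a set of $t$ of positive measure, $\nu_t$ charges some $\ell$-dimensional subspace. Choose such a subspace $L_t$ for these $t$, and condition on the event $x\in L_t$. The new $\nu_t$ spans $L_t$, so $L_t\subseteq\ker t$ by (S1).
\end{proof}

We also need the partition theorem for measures.

\begin{lem}
\label{partition}
Let $\tau$ be a probability measure without atoms on a Borel set $B$, let $g:B\to\mathbb R^k$ be bounded and measurable, and let $R\ge2$ be an integer. Up to a null set, $B$ can be partitioned into sets $B_i$ with $1/R\le\tau(B_i)\le2/R$ so that every hyperplane splits at most $C_kR^{1-1/k}$ of the sets $g(B_i)$.
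\end{lem}

\begin{proof}
Approximate $g_*\tau$ weakly by uniform measures on $sR$ points of a fixed ball, $s\to\infty$, and apply the partition theorem. Along a subsequence the classes converge to measures $\lambda_i$, with masses in $[1/R,2/R]$ and with sum $g_*\tau$. A hyperplane that splits $S_i=\suppo\lambda_i$ also splits the approximating classes for large $s$. So it splits at most $C_kR^{1-1/k}$ of the sets $S_i$.

Let $E$ be an atom of the finite algebra generated by the $S_i$. Divide $g^{-1}(E)$ into pieces of measures $\lambda_i(E)$, which is possible since $\tau$ has no atoms. Collecting the pieces with index $i$ gives a set $B_i$ with $g(B_i)\subseteq S_i$.
\end{proof}

\section{Random linear subspaces}
\label{subspaces}

\begin{defn}
Subspaces $N_1,\ldots,N_J$ \emph{frame} a subspace $W$ if one of the following holds:

(F1) $W=N_1+\dots+N_J$;

(F2) $J\ge2$, the images of the $N_i$ modulo $W$ form a direct sum, and any $J-1$ of the subspaces $N_i\cap W$ span $W$.
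\end{defn}

In the second case
\begin{equation}
\label{decode}
W=\bigcap_{l=1}^J\ \sum_{i\ne l}N_i,
\end{equation}
so in both cases the $N_i$ determine $W$. The next lemma is the source of the number $\binom{k+2}{2}$. Its proof resembles the classical study of the dimensions of higher secant varieties, see~\cite{zak1993}.

\begin{lem}
\label{frame}
Let $N$ be a random subspace of dimension $c\ge k+2$ in a space of dimension at most $\binom{k+2}2$. Then there are a fixed subspace $W\ne0$ and $J\le k$ such that $J$ independent copies of $N$ frame $W$ with positive probability.
\end{lem}

\begin{proof}
Among the real algebraic subsets of the Grassmannian that have positive probability take a minimal one $Z$, and condition on it. Then a polynomial that is not identically zero on $Z^j$ is almost surely nonzero; this follows by induction on $j$ from Fubini's theorem. Hence for independent copies $N_1,N_2,\ldots$ the dimension of $N_1+\dots+N_j$ is almost surely a constant $r_j$. Put $c_j=r_j-r_{j-1}$. By symmetry, $c=c_1\ge c_2\ge\cdots$. All the statements below hold almost surely.

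Suppose $c_{k+1}=0$. Let $W$ be the smallest subspace that contains $N$ almost surely. Since $N\subseteq N_1+\dots+N_k$, we have $W=N_1+\dots+N_k$, which is (F1).

Suppose $c_{k+1}\ge1$. We claim that $c>c_j=c_{j+1}$ for some $j$ with $2\le j\le k$. Otherwise downward induction gives $c_j\ge k+2-j$ for $2\le j\le k+1$, and then
$$
r_{k+1}\ge(k+2)+k+(k-1)+\dots+1=\binom{k+2}2+1,
$$
which is impossible. For this $j$ the subspaces
$$
N\cap(N_1+\dots+N_{j-1})\subseteq N\cap(N_1+\dots+N_j)
$$
have the same dimension $c-c_j>0$, so they coincide. Thus the left side does not change if one of $N_1,\ldots,N_{j-1}$ is replaced by a fresh copy. Replacing all of them in turn, we see that it is a function $P(N)$ of $N$ alone.

Let $W\neq0$ be the smallest subspace that contains $P(N)$ almost surely. Then $W\subseteq N_1+\dots+N_{j-1}$, and consequently $N\cap W=P(N)$. So the image of $N_j$ modulo $W$ has dimension $c_j$. Adding it to the sum of the images of $N_1,\ldots,N_{j-1}$ raises the dimension by $r_j-r_{j-1}=c_j$. By symmetry, the images of $N_1,\ldots,N_j$ form a direct sum.

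Finally, write $w\in W$ as $n_1+\dots+n_{j-1}$ with $n_i\in N_i$. The images of the $n_i$ sum to zero, so every $n_i$ lies in $W$. By symmetry we obtain (F2) with $J=j$.
\end{proof}

Frames are stable in the following sense.

\begin{lem}
\label{stable}
Let $N_1^0,\ldots,N_J^0$ frame $W^0$, and put $m_i=\dim(N_i^0\cap W^0)$. There are neighborhoods $O\ni W^0$ and $O_i\ni N_i^0$ in the Grassmannians, a map $\Psi$ on $O_1\times\dots\times O_J$, and a constant $C$, with the following property. If $W,W_1,\ldots,W_J\in O$, $N_i\in O_i$ and $\dim(N_i\cap W_i)=m_i$ for all $i$, then
$$
\dist\bigl(\Psi(N_1,\ldots,N_J),W\bigr)\le C\max_i\dist(W_i,W).
$$
\end{lem}

\begin{proof}
First let all the $W_i$ equal $W$. As the dimensions of the intersections are prescribed, $N_i\cap W$ and $N_i+W$ are close to their initial values. So the condition (F1) or (F2) persists. The sums and the intersection that express $W$ in (F1) or in~\eqref{decode} then keep their initial dimensions.

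If a sum of subspaces has dimension $r$, then it is spanned by the top $r$ eigenvectors of the sum of the orthogonal projections onto them. The span of the top $r$ eigenvectors is a smooth function of all tuples near the initial one. Intersections are treated by passing to orthogonal complements. This gives a smooth map $\Psi$ with $\Psi(N_1,\ldots,N_J)=W$.

In general, apply to $N_i$ an orthogonal map that takes $W_i$ to $W$ and differs from the identity by $O(\dist(W_i,W))$. If the neighborhoods are small, the previous case applies to the rotated subspaces. It remains to use that $\Psi$ is Lipschitz.
\end{proof}

\section{Proof of Theorem~\ref{main} for large codimension}
\label{large}

Let $L_t$ and $c$ be as in Lemma~\ref{spans}, and suppose $c\ge k+2$. Denote by $N_t\subset V^*$ the annihilator of $L_t$. For $\tau_x$-almost all $t$ the subspace $N_t$ lies in $x^\perp$, and $\dim x^\perp\le\binom{k+2}2$. By Lemma~\ref{frame} we can choose measurably a nonzero subspace $W(x)\subseteq x^\perp$ that is framed with positive probability by at most $k$ independent samples of $N_t$, with $t$ drawn from $\tau_x$. Since $W(x)$ annihilates $x$, its distribution has no atoms, by (S3).

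The frames of each type and with given dimensions are covered by countably many of the neighborhoods from Lemma~\ref{stable}. Hence we can fix one system $O,O_1,\ldots,O_J$ with $J\le k$, a number $p_0>0$, and a set $X_0$ with $\mu(X_0)>0$, such that for all $x\in X_0$ we have $W(x)\in O$ and
$$
\tau_x\{t: N_t\in O_i,\ \dim(N_t\cap W(x))=m_i\}\ge p_0\qquad(i=1,\ldots,J).
$$

We may assume that $O$ is relatively compact in a coordinate chart. Cut it by a grid of side $\eta$, and for each cell $Q$ put
\begin{gather*}
A_Q=\{x\in X_0: W(x)\in Q\},\\
B_{Q,i}=\{t: N_t\in O_i,\ \dim(N_t\cap W)=m_i\text{ for some }W\in Q\}.
\end{gather*}
If $(t_1,\ldots,t_J)\in B_{Q,1}\times\dots\times B_{Q,J}$, then by Lemma~\ref{stable} the cell $Q$ lies within $O(\eta)$ of $\Psi(N_{t_1},\ldots,N_{t_J})$. So every tuple belongs to at most $C'$ of these products, where $C'$ does not depend on $\eta$. Let $B_Q$ be the set of least measure among $B_{Q,1},\ldots,B_{Q,J}$. Then
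$$
\sum_Q\tau(B_Q)^k\le\sum_Q\prod_{i=1}^J\tau(B_{Q,i})\le C'.
$$

The rectangles $A_Q\times B_Q$ are disjoint, and their total measure is at least $p_0\mu(X_0)$. By H\"older's inequality,
$$
\sum_Q\bigl(\mu(A_Q)\tau(B_Q)\bigr)^\sigma\le\max_Q\mu(A_Q)^{\sigma-\frac k{k+1}}\Bigl(\sum_Q\mu(A_Q)\Bigr)^{\frac k{k+1}}\Bigl(\sum_Q\tau(B_Q)^k\Bigr)^{\frac1{k+1}}.
$$
The right side tends to zero with $\eta$, because $W(x)$ has no atoms. Hence $\pi$ is $\sigma$-compressible.

\section{Proof of Theorem~\ref{main} for small codimension}
\label{small}

Now suppose $c\le k+1$. Choose $t_0$ so that $L_0=L_{t_0}$ and $\nu_0=\nu_{t_0}$ satisfy the conclusion of Lemma~\ref{spans}, and so that the triple $(t_0,L_0,\nu_0)$ lies in the support of the distribution of $(t,L_t,\nu_t)$. Measures are taken with the weak topology. Almost every $t_0$ will do. Below we consider only those $t$ whose triple is close to this one; they form a set of positive measure.

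Let $Z$ be the orthogonal complement of $L_0$. Denote by $\bar x$ the projection of $x$ to $L_0$, and by $\bar\nu_t$ the projection of $\nu_t$. Let $\Lambda_t:L_0\to L_t$ be the inverse of the projection. Fix $z_0\in Z$ with $t_0(z_0)>0$ and put
$$
g(t)=\frac{t|_Z}{t(z_0)}.
$$
These points lie in a bounded part of an affine space of dimension $c-1\le k$, which we embed in $\mathbb R^k$. Put also
$$
D(t,t')=\|t\circ\Lambda_{t'}\|.
$$
For fixed $t$, the inclusion $L_{t'}\subseteq\ker t$ has probability zero by (S3). So $D(t,t')>0$ for almost all pairs.

The support of $\nu_0$ spans $L_0$. Hence there is a ball $\Omega\subset L_0$ that lies in the cone generated by $\suppo\bar\nu_t$ for all our $t$. By (S2), after discarding a null set of functionals,
\begin{equation}
\label{positive}
t\circ\Lambda_{t'}\ge0\quad\text{on }\Omega\text{ for all our }t,t'.
\end{equation}
Fix $C_0\ge1$ such that any linear functions on $L_0$ with $-f_2\le f\le f_1$ on $\Omega$ satisfy $\|f\|\le C_0(\|f_1\|+\|f_2\|)$.

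\begin{lem}
\label{separation}
Let $x\in L_{t_i}$ and $x'\in L_{t_i'}$ for $i=1,\ldots,m$. Suppose that for some $\gamma>0$ we have $|\bar x-\bar x'|\le\gamma/C_0$ and
\begin{equation}
\label{far}
t_i(x')>\gamma D(t_i,t_1'),\qquad t_i'(x)>\gamma D(t_i',t_1)\qquad(i=1,\ldots,m).
\end{equation}
Then $\conv\{g(t_i)\}_{i=1}^m$ and $\conv\{g(t_i')\}_{i=1}^m$ are disjoint.
\end{lem}

\begin{proof}
Otherwise there are nonnegative coefficients $\lambda_i$ and $\lambda_i'$, neither family identically zero, such that
$$
f=\sum\lambda_it_i-\sum\lambda_i't_i'
$$
vanishes on $Z$. Then $f(y)=f(\bar y)$ for all $y$, so $f|_{L_0}=f\circ\Lambda_{t_1}=f\circ\Lambda_{t_1'}$. By~\eqref{positive}, on $\Omega$ we have
$$
-\sum\lambda_i'\,t_i'\circ\Lambda_{t_1}\le f\le\sum\lambda_i\,t_i\circ\Lambda_{t_1'}.
$$
Put $a=\sum\lambda_iD(t_i,t_1')$ and $b=\sum\lambda_i'D(t_i',t_1)$. It follows that $\|f\|\le C_0(a+b)$.

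On the other hand, $f(x')=\sum\lambda_it_i(x')>\gamma a$ and $f(x)=-\sum\lambda_i't_i'(x)<-\gamma b$. Therefore
$$
\gamma(a+b)<f(\bar x')-f(\bar x)\le\gamma(a+b),
$$
a contradiction.
\end{proof}

Let us choose the constants. Since $\sigma>\frac k{k+1}$, we can fix numbers
$$
\frac{1-\sigma}\sigma<\alpha<\alpha'<\frac1k .
$$
Take an integer $R$ that is large in terms of $k$ and $\alpha'$. Put $m=R^2$, and choose $p>0$ with $16\,mp\,2^R\le R^{-2}$. The measure $\nu_0$ vanishes on the hyperplanes of $L_0$. So by compactness there is $\gamma>0$ such that
\begin{equation}
\label{slab}
\nu_0\{y:|f(y)|\le2\gamma\|f\|\}\le p\quad\text{for every linear }f\ne0\text{ on }L_0.
\end{equation}

Cut $L_0$ by a grid whose cells have diameter at most $\gamma/C_0$ and $\nu_0$-null boundaries. Keep the finitely many cells $Q$ with $\nu_0(Q)>0$. Condition $\pi$ on the event that $(t,L_t,\nu_t)$ is very close to $(t_0,L_0,\nu_0)$ and $\bar x$ lies in one of these cells. For the new measure, still denoted by $\pi$, we then have
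\begin{equation}
\label{cells}
\tfrac12\nu_0(Q)\le\bar\nu_t(Q)\le2\nu_0(Q)\quad\text{for all }Q\text{ and almost all }t.
\end{equation}

We write $\mathrm H$ for entropy and $\mathrm I$ for mutual information.

\begin{lem}
\label{step}
Let $\tau(B)>0$, and let $\pi_B$ be $\pi$ conditioned on $t\in B$. Apply Lemma~\ref{partition} to $B$, with the conditioned measure $\tau_B$ and the map $g$. If $Y$ is the index of the part containing $t$, then under $\pi_B$
$$
\mathrm I(Y;x)\ge\alpha'\log R .
$$
\end{lem}

\begin{proof}
Put $\chi=C_kR^{1-1/k}$ and pick a point $q_i\in g(B_i)$ for each part. For every set $I$ of indices with $|I|>(k+1)\chi$, let $z_I$ be a central point of $\{q_i\}_{i\in I}$. We claim that every compact convex set $K$ that meets all $g(B_i)$, $i\in I$, contains $z_I$. Indeed, suppose a hyperplane strictly separates $z_I$ from $K$. More than $\chi$ of the points $q_i$, $i\in I$, lie strictly on the side of $z_I$. The hyperplane splits all the corresponding sets $g(B_i)$, which is impossible.

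Sample $x$ from $\pi_B$, and then $t_1,\ldots,t_{m+1}$ independently from the conditional distribution of $t$ given $x$. Let $Q$ be the cell containing $\bar x$, and let $I$ be the set of parts visited by $t_1,\ldots,t_m$. Let $x',t_1',\ldots,t_m',I'$ be a second copy with the same cell $Q$, conditionally independent of the first given $Q$.

By~\eqref{cells}, the distribution of $(t_i,t_1',Q)$ is at most $8\,\tau_B\times\tau_B\times\nu_0$. Suppose $t_i(x')\le\gamma D(t_i,t_1')$, and put $f=t_i\circ\Lambda_{t_1'}$. Then $0\le f(\bar x')\le\gamma\|f\|$, so the whole cell $Q$ lies in the set $\{|f|\le2\gamma\|f\|\}$. By~\eqref{slab} this has probability at most $8p$. Hence~\eqref{far} fails with probability at most $16mp$.

If $I=I'$ and $|I|>(k+1)\chi$, then both convex hulls in Lemma~\ref{separation} contain $z_I$, so~\eqref{far} fails. There are at most $2^R$ possible sets $I$. By the Cauchy--Schwarz inequality,
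$$
2^{-R}\,\Pr\bigl(|I|>(k+1)\chi\bigr)^2\le16mp .
$$
So $|I|>(k+1)\chi$ has probability at most $1/R$.

Let $Y$ be the index of the part containing $t_{m+1}$. At most $R$ of the $m+1$ samples are alone in their parts. By symmetry, $Y\notin I$ has probability at most $R/(m+1)<1/R$. Given $x$, the index $Y$ is independent of $t_1,\ldots,t_m$. Therefore
$$
\mathrm H(Y\mid x)\le\mathrm H(Y\mid t_1,\ldots,t_m)\le\log2+\log\bigl((k+1)\chi\bigr)+\frac2R\log R .
$$
Since $\mathrm H(Y)\ge\log(R/2)$, we obtain $\mathrm I(Y;x)\ge\frac1k\log R-O_k(1)$. This is at least $\alpha'\log R$ for large $R$.
\end{proof}

Apply Lemma~\ref{step} to the whole space of functionals, then to each part, and so on, $h$ times. We get a partition into at most $R^h$ parts, each of measure at least $R^{-h}$. Let $B(t)$ be the part containing $t$. By the chain rule for mutual information, the random variable
$$
\log\frac{\tau_x(B(t))}{\tau(B(t))}
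$$
has expectation at least $\alpha'h\log R$. It never exceeds $h\log R$. So it is at least $\alpha h\log R$ with probability at least $\alpha'-\alpha$.

For each part $B$ put $A_B=\{x:\tau_x(B)\ge R^{\alpha h}\tau(B)\}$. The rectangles $A_B\times B$ are disjoint, and we have just seen that their total measure is at least $\alpha'-\alpha$. Markov's inequality gives $\mu(A_B)\le R^{-\alpha h}$, whence
$$
\sum_B\bigl(\mu(A_B)\tau(B)\bigr)^\sigma\le R^{-\alpha\sigma h}\,R^{(1-\sigma)h}\longrightarrow0\quad\text{as }h\to\infty .
$$
This completes the proof of Theorem~\ref{main}.

\section{Proofs of the theorems for finite sets}
\label{finite}

Let $X$ have precision $M$. Its points are at mutual distances between $1/M$ and $M$, so $|X|\le M^{3d}$. For a nonempty $A\subseteq X$ with affine hull of dimension $j$, put
$$
w(A)=M^{3j}v(A),
$$
where $v(A)$ is the largest volume of a $j$-simplex with vertices in $A$, and $v(A)=1$ if $j=0$. Then $1/M\le w(A)\le M^{3d+1}$. For $A'\subseteq A$ we have $w(A')\le w(A)$, and $w(A')\le w(A)/M$ if the dimension drops.

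Let $\mathcal F$ be a finite family of halfspaces, and let $G$ be a nonempty set of incidences between $X$ and $\mathcal F$. Denote by $e(A,\mathcal B)$ the number of all incidences in $A\times\mathcal B$, and by $e_G(A,\mathcal B)$ the number of those in $G$. Fix parameters $\frac k{k+1}<\sigma<1$, $a\ge1$ and $\kappa>0$. For pairs with $e_G(A,\mathcal B)>0$ put
$$
\Phi(A,\mathcal B)=\frac{e_G(A,\mathcal B)^a}{e(A,\mathcal B)^{a-1}\,(|A||\mathcal B|)^\sigma\,w(A)^\kappa}.
$$

\begin{lem}
\label{maximal}
There is $\rho=\rho(d,\sigma,a,\kappa)>0$ such that, if $M\ge1/\rho$, every pair maximizing $\Phi$ satisfies $e(A,\mathcal B)\ge\rho|A||\mathcal B|$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of configurations with $M_n\to\infty$ and with maximizing pairs $(A_n,\mathcal B_n)$ whose incidence density tends to zero. We may assume that all the $A_n$ have affine hulls of the same dimension $j$.

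Take barycentric coordinates with respect to a simplex of largest volume with vertices in $A_n$. Then $A_n$ becomes a subset of the fixed compact set
$$
\Bigl\{x\in[-1,1]^{j+1}:\ \sum x_i=1\Bigr\}\subset V=\mathbb R^{j+1}.
$$
On the affine hull of $A_n$, each halfspace is given by $t(x)\le0$ for a unit functional $t\in V^*$. Let $\mu_n$ and $\tau_n$ be the uniform measures on $A_n$ and $\mathcal B_n$. Let $\pi_n'$ be the uniform measure on the incidences in $A_n\times\mathcal B_n$, and $\pi_n$ the uniform measure on those in $G$. Maximality means that for every nonempty subrectangle
\begin{equation}
\label{max}
\pi_n(A\times B)^a\le\pi_n'(A\times B)^{a-1}\bigl(\mu_n(A)\tau_n(B)\bigr)^\sigma\Bigl(\frac{w(A)}{w(A_n)}\Bigr)^\kappa .
\end{equation}

Pass to weak limits $\mu_0,\tau_0,\pi',\pi$. The last factor in~\eqref{max} is at most $1$. Hence
\begin{equation}
\label{limit}
\pi(A\times B)^a\le\pi'(A\times B)^{a-1}\bigl(\mu_0(A)\tau_0(B)\bigr)^\sigma .
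\end{equation}
This follows for compact $A$ and $B$ by applying~\eqref{max} to their small neighborhoods, and then for all measurable $A$ and $B$ by regularity.

Let us check that $\pi$ is a supporting measure. The open set $\{t(x)<0\}$ is $\mu_0\times\tau_0$-null, because the densities tend to zero. So $t(x)\ge0$ on $\suppo\mu_0\times\suppo\tau_0$. By~\eqref{limit} this product contains $\suppo\pi$, which gives (S2). Since $t(x)\le0$ on $\suppo\pi$, we also get (S1).

Suppose $A\subseteq A_n$ lies within distance $s$ of a proper linear subspace of $V$. Then any $j+1$ points of $A$ have determinant $O(s)$, so $w(A)/w(A_n)\le O(s)+1/M_n$. By~\eqref{max}, the $s$-neighborhood of the subspace has measure $O(s^{\kappa/a})$ with respect to the first marginal of $\pi$. This gives (S3).

For disjoint rectangles, \eqref{limit} and H\"older's inequality give
$$
\sum_i\pi(A_i\times B_i)\le\Bigl(\sum_i\bigl(\mu_0(A_i)\tau_0(B_i)\bigr)^\sigma\Bigr)^{1/a}.
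$$
This contradicts Theorem~\ref{main} combined with Lemma~\ref{change}.
\end{proof}

\begin{lem}
\label{dense}
Suppose every halfspace of $\mathcal F$ meets $X$, $e(X,\mathcal F)=\varepsilon|X||\mathcal F|$, and $|G|\ge\lambda\,e(X,\mathcal F)$. For every $\delta>0$ there are $c=c(d,\delta,\lambda)>0$ and a pair $(A,\mathcal B)$ such that
\begin{gather*}
|A||\mathcal B|\ge cM^{-\delta}\varepsilon^{k+1}|X||\mathcal F|,\\
e(A,\mathcal B)\ge c|A||\mathcal B|,\qquad e_G(A,\mathcal B)\ge cM^{-\delta}|A||\mathcal B|.
\end{gather*}
\end{lem}

\begin{proof}
Replacing $M$ by $\max(M,1/\rho)$ changes only the constants, so Lemma~\ref{maximal} applies to a maximizing pair $(A,\mathcal B)$. Put
$$
\xi=\frac{e_G(A,\mathcal B)}{e(A,\mathcal B)},\qquad s=\frac{|A||\mathcal B|}{|X||\mathcal F|}.
$$
The inequality $\Phi(A,\mathcal B)\ge\Phi(X,\mathcal F)$ yields
$$
\xi^a s^{1-\sigma}\ge\lambda^a\varepsilon M^{-(3d+2)\kappa}.
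$$
As $\xi\le1$ and $s\le1$, this bounds each of them from below. Recall that $\varepsilon\ge1/|X|\ge M^{-3d}$. It remains to take $1/(1-\sigma)$ close to $k+1$, $a$ large and $\kappa$ small, depending on $d$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{biclique}]
Discard the halfspaces that miss $X$. The product of the incidence density and the number of halfspaces does not change, and the density does not decrease, so the claim only becomes stronger. We may also assume that no boundary hyperplane meets $X$. Apply Lemma~\ref{dense} with $G$ the set of all incidences. It remains to pass from density $c$ to a complete pair.

Let $R$ be a large constant. If $|A|<2R$, take the point of $A$ that lies in the most halfspaces of $\mathcal B$. Otherwise apply the partition theorem to $A$ with $s=\lfloor|A|/R\rfloor$. The classes split by a given hyperplane contain $O(R^{-1/d})|A|\le c|A|/2$ points in total. By averaging, some class is entirely contained in at least $c|\mathcal B|/2$ halfspaces, and its size is at least $|A|/(2R)$.
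\end{proof}

\begin{proof}[Proof of Corollary~\ref{zar}]
A complete pair has a side of size less than $s$, so $|A||\mathcal B|\le sn$. Theorem~\ref{biclique} then gives $\varepsilon^{k+1}\le n^{-1+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nets}]
Put $n=|X|$. Halfspaces cut $O(n^d)$ different subsets from $X$; keep one halfspace for each subset. Divide those with at least $\varepsilon n$ points into $O(\log M)$ groups, so that within a group
$$
\varepsilon'n\le|H\cap X|<2\varepsilon'n
$$
for some $\varepsilon'\ge\varepsilon$. We treat each group separately.

For every $H$ we maintain a set $U_H$, initially $H\cap X$. Call $H$ \emph{active} while $|U_H|>\frac\lambda2|H\cap X|$. Apply Lemma~\ref{dense} to the active halfspaces and to the set $G$ of pairs $(x,H)$ with $H$ active and $x\in U_H$. We obtain a pair $(A,\mathcal B)$ in which $G$ has density at least $\zeta=cM^{-\delta}$. For each $H\in\mathcal B$ with $|U_H\cap A|\ge\zeta|A|/2$, assign $A$ to $H$ and delete the points of $A$ from $U_H$.

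This step deletes at least $\zeta|A||\mathcal B|/2$ pairs, which is a fraction $\Omega(M^{-2\delta}\varepsilon^k)$ of $G$. After $O(M^{2\delta}\varepsilon^{-k}\log M)$ such steps no halfspace is active. The sets assigned to any $H$ have total size at most $2|H\cap X|/\zeta$.

Now let $K\subseteq H$ be convex with $|K\cap X|\ge\lambda|H\cap X|$. It contains at least $\frac\lambda2|H\cap X|$ of the points deleted from $U_H$. Hence it contains a fraction at least $\lambda\zeta/4$ of some set $A$ assigned to $H$. Take a weak $(\lambda\zeta/4)$-net for the set $A$ of every step. The union of these nets over all the groups meets every required $K$ and has size $O(M^{(d+4)\delta}\varepsilon^{-k})$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}
\label{example}

Let $\eta>0$ be small and $L=\lceil\eta^{-q-1}\rceil$. Consider the grids of step $1/L$ formed by the points $v\in[0,1)^{q-1}$, $y\in[-1,q+1]$ and $t\in[0,1)^q$, and put $\hat v=(1,v)$.

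Map $(v,y)$ to the vector of all its monomials of degrees $1$ and $2$. There are $\binom{q+2}2-1\le d$ of them. Let $X$ be the image of the grid; it has precision $L^{O(1)}$. The inequality
$$
(y-\langle t,\hat v\rangle)^2\le\eta^2
$$
defines a halfspace $H_t$, and we let $\mathcal F=\{H_t\}$. For each $v$ the inequality has between $\eta L$ and $3\eta L$ solutions $y$. So each $H_t$ contains a fraction $\Theta(\eta)$ of $X$.

\begin{lem}
\label{ellipsoids}
For every $z\in\conv X$ there are a set $D_z$ of grid points $v$ and a set $T_z$ of grid points $t$, the product of whose densities in their grids is $O(\eta^q)$, with the following properties. Every probability measure on $X$ with barycenter $z$ gives mass at least $1/2$ to the points with $v\in D_z$. If such a measure is concentrated on $H_t$, then $t\in T_z$.
\end{lem}

\begin{proof}
The point $z$ determines $S=\mathbb E\,\hat v\hat v^{\top}$ and $r=\mathbb E\,y\hat v$. If $S$ is singular, then $v$ almost surely lies in a hyperplane determined by $S$. Take it as $D_z$, and let $T_z$ be the whole grid.

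Otherwise put $D_z=\{v:\hat v^{\top}S^{-1}\hat v\le2q\}$. This is an ellipsoid of volume $O(\sqrt{\det S})$. It has mass at least $1/2$, because the expectation of $\hat v^{\top}S^{-1}\hat v$ is $q$.

If the measure is concentrated on $H_t$, then for every vector $u$
$$
|\langle r-St,u\rangle|=\bigl|\mathbb E\,(y-\langle t,\hat v\rangle)\langle\hat v,u\rangle\bigr|\le\eta\sqrt{u^{\top}Su}.
$$
These inequalities define an ellipsoid $T_z$ of volume $O(\eta^q/\sqrt{\det S})$. Finally, the density of a convex set in either grid exceeds its volume by at most $O(1/L)$.
\end{proof}

Suppose that $A\subseteq H_t$ for all $H_t\in\mathcal B$, and let $z$ be the barycenter of $A$. Then all these $t$ lie in $T_z$. At least half of $A$ has $v\in D_z$, with at most $3\eta L$ points for each $v$. Hence $|A||\mathcal B|=O(\eta^{q+1})|X||\mathcal F|$, which is the first claim.

For the second claim take a finite set $N$; we may assume $N\subset\conv X$. For each $t$, delete from $H_t\cap X$ the points with $v\in D_z$ for every $z\in N$ such that $t\in T_z$. Let $K_t$ be the convex hull of the remaining points. By Lemma~\ref{ellipsoids}, $K_t$ misses $N$.

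On average over $t$, the fraction of deleted values $v$ is $O(\eta^q|N|)$. If $|N|$ is less than a small constant times $\eta^{-q}$, then for some $t$ at least half of the values $v$ survive. This $K_t$ contains at least $1/6$ of $H_t\cap X$, so it is $\frac16$-shallow and contains a fraction $\Omega(\eta)$ of $X$. Choosing $\eta$ to be a suitable constant multiple of $\varepsilon$ completes the proof.

\section{Some conjectures}
\label{conjectures}

The precision of $X$ serves to guarantee (S3) in the limit. We expect that it is not needed.

\begin{con}
Theorems~\ref{biclique} and \ref{nets} hold for all finite sets $X\subset\mathbb R^d$, with $M^{\delta}$ replaced by $\varepsilon^{-\delta}$.
\end{con}

The argument of Section~\ref{large} does not use (S2). So the obstacle to treating all convex sets lies in the case of small codimension, where the sets resemble flats that may cross one another.

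\begin{con}
Every finite set in $\mathbb R^d$ has a weak $\varepsilon$-net of size $O(\varepsilon^{-\sqrt{2d}-C})$, where $C$ is an absolute constant.
\end{con}

\end{document}
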